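# C\*-algebras with $\mathcal{OL}_\infty$ constant close to 1 are strong NF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge, Ozawa and Ruan asked whether a C\*-algebra $A$ with $\mathcal{OL}_\infty(A)=1$ must be strong NF. We prove that it must, with no assumption of separability or unitality. The conclusion already holds when $\mathcal{OL}_\infty(A)<\sqrt{9/8}$, so $1$ is an isolated value of the invariant. For separable $A$ we show that the irreducible representations are quasidiagonal over a dense $G_\delta$ set of primitive ideals.

## 1. Introduction

For operator spaces $F$ and $B$, let $d_{cb}(F,B)$ be the infimum of $\|\varphi\|_{cb}\|\varphi^{-1}\|_{cb}$ over complete isomorphisms $\varphi:B\to F$. For a C\*-algebra $A$, Junge, Ozawa and Ruan [JOR] define $\mathcal{OL}_\infty(A)$ as the infimum of the numbers $\lambda$ with the following property. Every finite-dimensional subspace of $A$ lies in a subspace $F\subseteq A$ with $d_{cb}(F,B)<\lambda$ for some finite-dimensional C\*-algebra $B$. The invariant is finite exactly when $A$ is nuclear [JOR], and it is then at most $3$ [JNRX].

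A C\*-algebra is *strong NF* if every finite subset can be approximated arbitrarily well from the range of a complete order embedding of a finite-dimensional C\*-algebra. For separable algebras this agrees with the original definition of Blackadar and Kirchberg [BK1, Theorem 6.1.1]. It is also equivalent to being nuclear and inner quasidiagonal [BK2, Theorem 4.5]. Strong NF algebras satisfy $\mathcal{OL}_\infty(A)=1$.

**Question** ([JOR]; restated in [E2, Question 4.1]). If $\mathcal{OL}_\infty(A)=1$, is $A$ strong NF?

This asks for a C\*-algebraic version of the Michael–Pełczyński theorem [MP]. That theorem says that a Banach space paved by almost isometric copies of $\ell_\infty^n$ is approximately paved by isometric copies.

### Previous results

To my knowledge, the strongest earlier results are these.

* For unital $A$, Junge, Ozawa and Ruan proved that $\mathcal{OL}_\infty(A)=1$ implies quasidiagonality [JOR, Theorem 3.2], and that $\mathcal{OL}_\infty(A)^2<(1+\sqrt5)/2$ implies stable finiteness. They obtained strong NF when the approximating subspaces are exactly completely isometric to finite-dimensional C\*-algebras [JOR, Theorem 1.1].
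* Eckhardt proved that a separable unital $A$ with $\mathcal{OL}_\infty(A)<1.005$ has a separating family of stably finite irreducible representations [E1, Theorem 5.4].
* Eckhardt answered the Question positively when $A$ has a *finite* separating family of primitive ideals [E2, Theorem 3.10].

Eckhardt also showed that almost complete order embeddings cannot in general be perturbed to exact ones with dimension-free bounds. In [E2, Section 4] he singled out a test algebra $C[0,1]\otimes\mathcal B$. It is not strong NF, but it is nuclear and quasidiagonal and has a separating family of stably finite irreducible representations. Whether its constant equals $1$ was left open.

### New results

A *rectangular space* is a finite $\ell_\infty$-direct sum of rectangular matrix spaces $M_{m,n}$. Define $\mathcal{OL}^r_\infty(A)\le\mathcal{OL}_\infty(A)$ by allowing $B$ to be any rectangular space. Put
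$$\lambda_0=\sqrt{9/8}=1.0606\ldots$$

**Theorem A.** *For an arbitrary C\*-algebra $A$, the following are equivalent.*

1. *$A$ is strong NF.*
2. *$\mathcal{OL}_\infty(A)=1$.*
3. *$\mathcal{OL}_\infty(A)<\lambda_0$.*
4. *$\mathcal{OL}^r_\infty(A)<\lambda_0$.*
5. *The identity map of $A$ is a point-norm limit of finite-rank completely contractive projections.*

The implication (2)⇒(1) answers the Question. The equivalence of (1) and (5) was known for unital algebras [JOR, Theorem 1.1]. Theorem A follows from a statement about generic representations.

**Theorem B.** *Let $A$ be separable with $\mathcal{OL}^r_\infty(A)<\lambda_0$. There is a dense $G_\delta$ set $\Omega\subseteq\operatorname{Prim}(A)$ such that every irreducible representation with kernel in $\Omega$ is quasidiagonal.*

**Corollary C.**

1. *On nuclear C\*-algebras, $\mathcal{OL}_\infty$ takes its values in $\{1\}\cup[\lambda_0,3]$.*
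2. *Eckhardt's test algebra satisfies $\mathcal{OL}_\infty(C[0,1]\otimes\mathcal B)\ge\lambda_0$.*
3. *If $A,A'$ are C\*-algebras with $d_{cb}(A,A')<\lambda_0$, then $A$ is strong NF if and only if $A'$ is.*

I do not claim that $\lambda_0$ is optimal.

### Method and credits

The strategy comes from Moradi's proof that amenable group C\*-algebras are strong NF [Mo]. Quasidiagonality does not pass to arbitrary quotients. Moradi therefore imposes countably many conditions, each satisfied almost everywhere, to select a separating family of prime quotients whose kernels can be identified. He proves that those quotients are quasidiagonal and then applies Voiculescu's theorem to their faithful irreducible representations.

Here there is no trace to decompose, so we select by Baire category. Eckhardt used Baire category for stable finiteness in [E1], and condition (i) of Lemma 3.1 below is a form of Dixmier's notion of a separated point. The selection lets us concentrate a single block of an $\mathcal{OL}_\infty$ approximation at a given primitive ideal.

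We turn such blocks into a homomorphism by averaging a projection over an approximate diagonal. This technique goes back to Christensen and Johnson and was developed for nuclear algebras in [CSSWW]. The first commutator estimate is a variant of those in [JOR] and [E2].

In [Mo] the faithful trace excludes compact operators from the infinite-dimensional irreducible images. Here they can occur, as in the dichotomy of [E2]. We handle them by proving that the homomorphism has multiplicity one on the compacts.

## 2. Conventions and quoted results

Ideals are closed and two-sided. Representations may be degenerate. We write cpc and ucp for "completely positive contractive" and "unital completely positive". Matrix amplifications of maps and operators are denoted by the original symbols.

A set $D\subseteq B(H)$ is *quasidiagonal* if, for every finite $G\subseteq D$, finite-rank projection $f$ and $\varepsilon>0$, there is a finite-rank projection $p$ with
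$$\|[p,d]\|<\varepsilon\quad(d\in G),\qquad \|(1-p)f\|<\varepsilon .$$
A representation is quasidiagonal if its image is. We call $e\in A_+$ *abelian* if $\operatorname{rank}\sigma(e)\le1$ for every irreducible representation $\sigma$ of $A$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. A bounded sequence $X_k\in B(H_k)$ defines an operator $(X_k)_\omega$ of norm $\lim_\omega\|X_k\|$ on the Hilbert space ultraproduct $\prod_\omega H_k$. These operators form the C\*-algebra $\prod_\omega B(H_k)$. The rank of an element of this algebra means its rank on $\prod_\omega H_k$.

We use the extension and factorization theorems for completely bounded maps, and quasicentral approximate units (see [BO]). We also use the following results.

**(F1)** [BK3, Corollary 1.3] A separable C\*-algebra is strong NF if and only if it is nuclear and has a separating family of quasidiagonal irreducible representations.

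**(F2)** [Pi1, Theorem 2.9] Suppose $\mathrm{id}_A$ is a point-norm limit of maps $\beta_i\alpha_i$ factoring through matrix algebras, with $\sup_i\|\alpha_i\|_{cb}\|\beta_i\|_{cb}<\infty$. Then $A$ is nuclear.

Rectangular spaces are completely contractively complemented in matrix algebras, and hence injective. So $\mathcal{OL}^r_\infty(A)<\infty$ implies that $A$ is nuclear.

**(F3)** [Ha, Theorem 3.1]; see also [CSSWW, Section 3]. If $C$ is unital and nuclear, there is a net of finite tensors $t=\sum_i x_i\otimes x_i^*$, with $\sum_i\|x_i\|^2\le1$, such that $\sum_i x_ix_i^*\to1$ in norm and
$$\Big\|\sum_i ax_i\otimes x_i^*-\sum_i x_i\otimes x_i^*a\Big\|_{\wedge}\to0\qquad(a\in C).$$
Here $\|\cdot\|_\wedge$ is the projective tensor norm.

**(F4)** (Choi–Effros; see [BO].) Quotients of nuclear C\*-algebras are nuclear. A cpc map from a separable nuclear C\*-algebra into a quotient has a cpc lift. In the unital setting, a ucp map has a ucp lift.

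**(F5)** (Voiculescu [V1, V2]; see [BO].) Let $D\subseteq B(H)$ be a separable C\*-algebra acting nondegenerately on a separable infinite-dimensional space.

* (a) Suppose $1_H\in D$, and $\sigma$ is a unital representation of $D$ on a separable space that vanishes on $D\cap K(H)$. Then $\mathrm{id}\oplus\sigma$ is approximately unitarily equivalent to $\mathrm{id}$.
* (b) Suppose $D\cap K(H)=0$. Suppose also that for each finite $G\subseteq D$ and $\varepsilon>0$, some cpc map from $D$ to a matrix algebra is multiplicative and isometric on $G$ to within $\varepsilon$. Then $D$ is a quasidiagonal set.

**(F6)** By the perturbation lemma [Pi2, Lemma 2.13.2], $\mathcal{OL}_\infty(A)\le\lambda$ holds as soon as every finite subset of $A$ can be approximated arbitrarily well from a subspace $F$ with $d_{cb}(F,B)\le\lambda$ for some finite-dimensional C\*-algebra $B$. The same holds for $\mathcal{OL}^r_\infty$ with rectangular $B$.

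## 3. Generic primitive ideals

**Lemma 3.1.** *Let $A$ be a separable C\*-algebra. There is a dense $G_\delta$ set $\Omega\subseteq\operatorname{Prim}(A)$ such that the following hold whenever $\rho$ is irreducible and $\mathfrak p=\ker\rho\in\Omega$.*

*(i) There are a dense sequence $(b_i)$ in $\mathfrak p_+$ and ideals $J_k\not\subseteq\mathfrak p$ with $J_kb_i=0$ for all $i\le k$.*

*(ii) If $\rho(A)$ contains a nonzero compact operator, there is an abelian element $e\in A$ with $\rho(e)\ne0$.*

*Proof.* Let $\mathcal D$ be a countable dense subset of $A_+$, and put
$$\mathcal C=\{(a-1/n)_+ : a\in\mathcal D,\ n\ge1\}.$$
For $c\in\mathcal C$, let $\langle c\rangle$ be the ideal generated by $c$. Let $I_c$ be the ideal generated by the commutators $[cxc,cyc]$ with $x,y\in A$.

An irreducible representation $\sigma$ has weakly dense image. So it vanishes on $I_c$ if and only if $\sigma(c)B(H_\sigma)\sigma(c)$ is commutative, that is, if and only if $\operatorname{rank}\sigma(c)\le1$.

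For an ideal $I$, write $I^\perp=\{a: aI=0\}$. The ideal $I+I^\perp$ is essential, so $\{\mathfrak p: I+I^\perp\not\subseteq\mathfrak p\}$ is open and dense in $\operatorname{Prim}(A)$. Let $\Omega$ be the intersection of these sets over the countably many ideals $I=\langle c\rangle$ and $I=I_c$. It is dense because $\operatorname{Prim}(A)$ is a Baire space [Pe, Theorem 4.3.5]. For $\mathfrak p\in\Omega$ and each such $I$,
$$I\subseteq\mathfrak p\ \Longrightarrow\ I^\perp\not\subseteq\mathfrak p.\tag{3.1}$$

(i) Let $b\in\mathfrak p_+$, and choose $a\in\mathcal D$ with $\|a-b\|<1/n$. Then $(a-1/n)_+$ lies in $\mathfrak p$ and is within $2/n$ of $b$. So $\mathcal C\cap\mathfrak p$ is dense in $\mathfrak p_+$. Enumerate it as $(b_i)$, allowing repetitions, and put $J_k=\bigcap_{i\le k}\langle b_i\rangle^\perp$. Since $\mathfrak p$ is prime, (3.1) gives $J_k\not\subseteq\mathfrak p$.

(ii) The algebra $\rho(A)$ contains all compact operators. Choose a rank-one projection $q$ and $a\in\mathcal D$ with $\|\rho(a)-q\|<1/2$. The quadratic form of $\rho(a)$ exceeds $1/2$ on unit vectors in the range of $q$. It is less than $1/2$ on unit vectors in the hyperplane $\ker q$. Thus $c=(a-1/2)_+\in\mathcal C$ has $\operatorname{rank}\rho(c)=1$.

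It follows that $I_c\subseteq\mathfrak p$. By (3.1), $\rho$ is nonzero on $I_c^\perp$, and hence nondegenerate there. Choose $u\in(I_c^\perp)_+$ with $\rho(cuc)\neq0$, and put $e=cuc$. If $\sigma$ is irreducible and $\sigma(e)\ne0$, then $\sigma(I_c^\perp)\ne0$, so $\sigma(I_c)=0$. Hence $\operatorname{rank}\sigma(e)\le\operatorname{rank}\sigma(c)\le1$. ∎

## 4. Localized homomorphisms into matrix ultraproducts

**Proposition 4.1.** *Let $A$ be separable with $\mathcal{OL}^r_\infty(A)<\lambda_0$, and let $(a_k)$ be a sequence of positive elements of norm one. There are finite-dimensional Hilbert spaces $L_k$ and a $*$-homomorphism $\Psi:A\to\prod_\omega B(L_k)$ with the following properties.*

*(a) If $a$ is a positive contraction and $aa_k=a_k$ for all $k$, then $\Psi(a)\ne0$.*

*(b) If $b\in A_+$ and $a_kAb=0$ for all large $k$, then $\Psi(b)=0$.*

*(c) If $e\in A$ is abelian, then $\operatorname{rank}\Psi(e)\le1$.*

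*Proof.* Fix $\lambda$ with $\mathcal{OL}^r_\infty(A)<\lambda<\lambda_0$, and put
$$s=\sqrt{\lambda^2-1},\qquad\text{so that } s^2<1/8.$$
Let $(d_i)$ be a dense sequence in $A$.

**Step 1. Choosing one block.** For each $k$, choose a subspace $F_k$ containing $d_1,\dots,d_k,a_k$, a rectangular space $B$, and an isomorphism $\varphi:B\to F_k$ with $\|\varphi\|_{cb}\le\lambda$ and $\|\varphi^{-1}\|_{cb}\le1$. Extend $\varphi^{-1}$ to a complete contraction $\psi:A\to B$.

Since $\|\psi(a_k)\|\ge1/\lambda$, some component $\psi_0:A\to M_{m_k,n_k}$ of $\psi$ satisfies $\|\psi_0(a_k)\|\ge1/\lambda$. Factor it as
$$\psi_0=V_k^*\pi_k(\cdot)W_k,$$
where $\pi_k$ is a representation on $H_k$, and $V_k:\mathbb C^{m_k}\to H_k$ and $W_k:\mathbb C^{n_k}\to H_k$ are contractions. After adding a zero representation to $\pi_k$, we may take $V_k$ and $W_k$ to be isometries.

Let $j_k$ be the restriction of $\varphi$ to the chosen summand. Then
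$$\|j_k\|_{cb}\le\lambda,\qquad V_k^*\pi_k(j_k(b))W_k=b\quad(b\in M_{m_k,n_k}),\tag{4.1}$$
$$\|V_k^*\pi_k(a_k)W_k\|\ge1/\lambda.\tag{4.2}$$
Put $P_k=W_kW_k^*$ and $Q_k=V_kV_k^*$. We claim that
$$\|Q_k\pi_k(x)-\pi_k(x)P_k\|\le s\|x\|\qquad(x\in M_{p,q}(F_k),\ p,q\ge1).\tag{4.3}$$

To prove this, drop the index $k$ and assume $\|x\|\le1$. The scalar $pm\times qn$ matrix $b_0=\psi_0(x)$ is a contraction. Choose $r$ with $rm\ge qn$ and an $rm\times qn$ matrix $c$ with $c^*c=1-b_0^*b_0$. Regard $c$ as an element of $M_{r,q}(B)$ supported in the chosen summand. Then
$$u=\begin{pmatrix}\psi(x)\\ c\end{pmatrix}\in M_{p+r,q}(B)$$
is a contraction whose chosen component is an isometry.

The matrix $y=\varphi(u)$ has norm at most $\lambda$, and $V^*\pi(y)W$ is that isometry. Therefore
$$W^*\pi(y)^*(1-Q)\pi(y)W=W^*\pi(y^*y)W-1\le s^2 .$$
The top block of $y$ is $x$, so $\|(1-Q)\pi(x)P\|\le s$. Completing $b_0$ to a coisometry instead gives $\|Q\pi(x)(1-P)\|\le s$. Finally,
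$$Q\pi(x)-\pi(x)P=Q\pi(x)(1-P)-(1-Q)\pi(x)P.$$
The two terms have orthogonal initial spaces and orthogonal ranges, which proves (4.3).

Now put $\mathcal H=\prod_\omega H_k$, $\pi=(\pi_k)_\omega$, $P=(P_k)_\omega$ and $Q=(Q_k)_\omega$. By (4.3) and density,
$$\|Q\pi(x)-\pi(x)P\|\le s\|x\|\quad\text{for every rectangular matrix $x$ over }A.\tag{4.4}$$

Let $\mathcal K\subseteq B(\mathcal H)$ be the C\*-algebra of operators represented by bounded sequences of compact operators. Let $A^\dagger$ be $A$ with a new unit adjoined, and extend $\pi_k$ and $\pi$ unitally. Let $z$ be the projection onto $\overline{\pi(A)\mathcal H}$. It is the strong limit of $\pi(u_\nu)$ for an approximate unit $(u_\nu)$ of $A$.

**Step 2. Averaging.** We construct a positive contraction $T\in\mathcal K\cap\pi(A)'$ such that, for all $a\in A$,
$$\|\pi(a)T-Q\pi(a)\|\le s\|a\|,\tag{4.5}$$
$$\|\pi(a)(T-T^2)\pi(a)^*\|\le s^2\|a\|^2,\tag{4.6}$$
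$$\|T-T^2\|\le2s^2.\tag{4.7}$$

Let $x=(x_1,\dots,x_n)$ be a row over $A^\dagger$ with $xx^*=1$, and put
$$T_x=\sum_i\pi(x_i)P\pi(x_i)^*\in\mathcal K.$$
This is a positive contraction. We first check that it satisfies (4.5)–(4.7). In this calculation we omit $\pi$, so $T_x=xPx^*$.

The row $ax$ has entries in $A$, and $aT_x-Qa=(axP-Qax)x^*$. So (4.4) gives (4.5).

Apply (4.4) to $u_\nu x$ and to $u_\nu$, and take strong limits. This gives $\|Qzx-zxP\|\le s$ and $\|Qz-zP\|\le s$. Multiplying the latter operator on the right by $1-z$ gives $\|zP(1-z)\|\le s$.

Let $N=1_n-x^*x$. It is a projection with $xN=0$, and
$$T_x-T_x^2=(xPN)(xPN)^*.$$
Since $zxPN=(zxP-Qzx)N$, we have $\|zxPN\|\le s$. This proves (4.6).

Next write $x=c+y$, where $c$ is a scalar row of norm one and $y$ is a row over $A$. Then $(1-z)y=0$, and $cN=-yN$ has range in $z\mathcal H$. Hence
$$(1-z)xPN=(1-z)PcN=(1-z)Pz\,cN,$$
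which has norm at most $s$. Combining the two bounds gives $\|xPN\|^2\le2s^2$, which is (4.7).

By (F2), $A^\dagger$ is nuclear. Take tensors $t$ as in (F3), and replace $x_i$ by $g^{-1/2}x_i$, where $g=\sum_i x_ix_i^*$. The resulting change in $t$ tends to $0$ in projective norm, and the new rows satisfy $xx^*=1$. The map $u\otimes v\mapsto\pi(u)P\pi(v)$ is contractive for the projective norm. We therefore obtain operators $T_l=T_{x^{(l)}}$ with
$$\|[T_l,\pi(d_i)]\|<1/l\qquad(i\le l).$$

It remains to diagonalize. Represent $T_l$ by positive finite-rank contractions $T_{l,k}$. Consider the commutator bounds just displayed, together with (4.5)–(4.7) for $a=d_1,\dots,d_l$. Let $S_l$ be the set of $k\ge l$ for which these inequalities hold for $T_{l,k},\pi_k,Q_k$ up to an extra error $1/l$. Then $S_l\in\omega$.

Let $l(k)$ be the largest $l$ with $k\in S_l$, or $1$ if there is none. Then $l(k)\to\infty$ along $\omega$, and $T=(T_{l(k),k})_\omega$ has the required properties.

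**Step 3. The homomorphism.** Since $2s^2<1/4$, inequality (4.7) shows that $1/2$ is not in the spectrum of $T$. Thus
$$R=1_{(1/2,1]}(T)$$
is a projection in $\mathcal K\cap\pi(A)'$. Represent it by finite-rank projections $R_k$, and put $L_k=R_kH_k$. Then $R\mathcal H=\prod_\omega L_k$, and
$$\Psi(a)=\pi(a)|_{R\mathcal H}=(R_k\pi_k(a)R_k)_\omega$$
defines a $*$-homomorphism $A\to\prod_\omega B(L_k)$.

Both $T$ and $R$ commute with $z$. Putting $a=u_\nu$ in (4.5) and (4.6) and taking strong limits gives
$$\|(T-Q)z\|\le s,\qquad\|(T-T^2)z\|\le s^2<1/8.\tag{4.8}$$
So the restriction of $T$ to $Rz\mathcal H$ has spectrum in $[\tau,1]$, where $\tau=(2+\sqrt2)/4$ is the larger root of $t-t^2=1/8$.

Every $\xi\in Rz\mathcal H$ therefore has the form $T\xi'$ with $\xi'\in Rz\mathcal H$ and $\|\xi'\|\le\|\xi\|/\tau$. Since $(1-Q)\xi=(1-Q)(T-Q)\xi'$, we obtain
$$\|(1-Q)\xi\|\le\kappa\|\xi\|\quad(\xi\in Rz\mathcal H),\qquad\kappa=\frac1{\sqrt8\,\tau}=\sqrt2-1.\tag{4.9}$$

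**Step 4. Using the full matrix block.** By (4.2), there are unit vectors $\zeta_k\in\mathbb C^{n_k}$ with $\|\pi_k(a_k)W_k\zeta_k\|\ge1/\lambda$. Put $w=(W_k\zeta_k)_\omega$.

*Claim.* Let $L\subseteq Rz\mathcal H$ be a subspace of dimension $r\in\{1,2\}$. There are an orthonormal basis $(\xi_i)_{i\le r}$ of $L$ and elements $y_{i,k}\in A$ such that, with $Y_i=(\pi_k(y_{i,k}))_\omega$,
$$\Big\|\sum_{i\le r}y_{i,k}y_{i,k}^*\Big\|\le\lambda^2,\qquad|\langle Y_iw,\xi_i\rangle|>\frac34.\tag{4.10}$$

Choose the basis so that it diagonalizes the compression of $Q$ to $L$. The vectors $Q\xi_i$ are then orthogonal, and they are nonzero by (4.9). Put $v_i=Q\xi_i/\|Q\xi_i\|$. By Gram–Schmidt we can write $v_i=(V_k\eta_{i,k})_\omega$, where $(\eta_{i,k})_{i\le r}$ is orthonormal for $\omega$-almost all $k$ and is zero for the other $k$.

Set $y_{i,k}=j_k(\eta_{i,k}\zeta_k^*)$. The row $(\eta_{i,k}\zeta_k^*)_{i\le r}$ is a contraction, which gives the first inequality in (4.10).

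By (4.1), $QY_iw=v_i$. Since $\|Y_iw\|\le\lambda$, it follows that $\|(1-Q)Y_iw\|\le s$. Hence
$$|\langle Y_iw,\xi_i\rangle|\ge\|Q\xi_i\|-s\|(1-Q)\xi_i\|\ge\sqrt{1-\kappa^2}-\frac{\kappa}{\sqrt8}>0.91-0.15>\frac34 .$$
This proves the Claim.

**Step 5. The three properties.** Note that the range of every $\Psi(a)$ lies in $Rz\mathcal H$.

(a) From $aa_k=a_k$ and (4.2) we get $\|Q\pi(a)\|\ge1/\lambda>0.94$. If $\Psi(a)=0$, then $\|T\pi(a)\|=\|T(1-R)\pi(a)\|\le1/2$. By (4.8), $\|Q\pi(a)\|\le1/2+s<0.86$, a contradiction.

(b) Suppose $\Psi(b)\ne0$, and apply the Claim to a line in its range. Put $\hat a=(\pi_k(a_k))_\omega$. We have $\xi_1\in\pi(b)\mathcal H$ and $a_ky_{1,k}^*b=0$ for large $k$. Thus $Y_1^*\xi_1\in\ker\hat a$.

Since $\|\hat a\|\le1$ and $\|\hat aw\|\ge1/\lambda$, the component of $w$ in $\ker\hat a$ has norm at most $\sqrt{1-\lambda^{-2}}=s/\lambda$. Therefore
$$|\langle Y_1w,\xi_1\rangle|=|\langle w,Y_1^*\xi_1\rangle|\le s<3/4,$$
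contradicting (4.10).

(c) We may assume $\|e\|\le1$. Suppose the range of $\Psi(e)$ contains a two-dimensional subspace, and apply the Claim to it. Fix $l,k\geq 1$, and put $x_i=e^{1/l}y_{i,k}$ for $i=1,2$.

For every irreducible representation $\sigma$, the operator $\sigma(x_1x_1^*+x_2x_2^*)$ has rank at most one. Hence
$$\Big\|\sigma\Big(\sum_i x_i^*x_i\Big)\Big\|\le\operatorname{Tr}\sigma\Big(\sum_i x_i^*x_i\Big)=\operatorname{Tr}\sigma\Big(\sum_i x_ix_i^*\Big)=\Big\|\sigma\Big(\sum_i x_ix_i^*\Big)\Big\|\le\lambda^2.$$
So $\|\sum_i x_i^*x_i\|\le\lambda^2$. Passing to the ultraproduct gives
$$\sum_{i=1}^2|\langle Y_iw,\pi(e^{1/l})\xi_i\rangle|^2\le\sum_{i=1}^2\|\pi(e^{1/l})Y_iw\|^2\le\lambda^2.$$
Each $\xi_i$ lies in the range of $\pi(e)$, so $\pi(e^{1/l})\xi_i\to\xi_i$ as $l\to\infty$. By (4.10), $\lambda^2>2(3/4)^2=9/8$. This contradicts the choice of $\lambda$. ∎

## 5. Multiplicity one gives a quasidiagonal representation

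A quasidiagonal C\*-algebra can have a faithful irreducible representation that is not quasidiagonal. The next lemma shows that property (c) removes this obstruction.

**Lemma 5.1.** *Let $D\subseteq B(H)$ be a separable nuclear C\*-algebra containing $K(H)$. Let $\Psi:D\to\prod_\omega B(L_k)$ be a $*$-homomorphism, with each $L_k$ finite-dimensional. If $\Psi$ sends some rank-one projection to a rank-one projection, then $D$ is a quasidiagonal set.*

*Proof.* We may assume that $H$ is infinite-dimensional. We may also assume that $1_H\in D$ and that $\Psi$ is unital. Indeed, if $1_H\notin D$, extend $\Psi$ unitally to $D+\mathbb C1_H$. If $1_H\in D$, represent $\Psi(1)$ by projections and replace the $L_k$ by their ranges.

The representation $\Psi|_{K(H)}$ has multiplicity one. So there is an isometry $U:H\to\prod_\omega L_k$ with $\Psi(x)=UxU^*$ for $x\in K(H)$.

By (F4), lift $\Psi$ to ucp maps $\psi_k:D\to B(L_k)$. Also by (F4), the quotient map $D\to D/K(H)$ has a ucp section. Let $\gamma:D\to D$ be the quotient map followed by this section. Then $d-\gamma(d)\in K(H)$ for all $d\in D$.

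Fix a finite self-adjoint set $G$ of contractions in $D$, a finite-rank projection $f$, and $\delta>0$. For a finite-rank positive contraction $h$, define a ucp map
$$\Theta(d)=h^{1/2}dh^{1/2}+(1-h)^{1/2}\gamma(d)(1-h)^{1/2}.$$
As $h$ runs through a quasicentral approximate unit of $K(H)$ consisting of such operators, $\Theta(d)\to d$. Choose $h$ so that
$$\|\Theta(d)-d\|<\delta,\quad\|\Theta(d^*d)-d^*d\|<\delta\quad(d\in G),\qquad\|f(1-h)f\|<\delta.$$

Let $H_0=hH$. For $\omega$-almost all $k$, choose isometries $U_k:H_0\to L_k$ representing $U|_{H_0}$, and extend them by zero on $H_0^\perp$. Put $g_k=(1-U_khU_k^*)^{1/2}$ and
$$\theta_k(d)=U_kh^{1/2}dh^{1/2}U_k^*+g_k\psi_k(\gamma(d))g_k .$$
These maps are ucp, and $(\theta_k(d))_\omega=\Psi(\Theta(d))$. We can therefore fix $k$ with
$$\|\theta_k(d^*d)-\theta_k(d)^*\theta_k(d)\|<3\delta\qquad(d\in G).\tag{5.1}$$

Stinespring's theorem, applied on $D/K(H)$, gives $\psi_k\gamma=S^*\sigma(\cdot)S$. Here $S$ is an isometry, and $\sigma$ is a unital representation of $D$ on a separable space $H_\sigma$ that vanishes on $K(H)$. Define an isometry
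$$Y:L_k\to H\oplus H_\sigma,\qquad Y\xi=(h^{1/2}U_k^*\xi,\ Sg_k\xi).$$
Then $\theta_k(d)=Y^*(d\oplus\sigma(d))Y$.

Let $p_0=YY^*$, a finite-rank projection. The left side of (5.1) equals $\|(1-p_0)(d\oplus\sigma(d))p_0\|^2$. Since $G$ is self-adjoint,
$$\|[p_0,d\oplus\sigma(d)]\|<\sqrt{3\delta}\qquad(d\in G).$$
The compression of $p_0$ to $H$ is $h$, so
$$\|(1-p_0)(f\oplus0)\|^2=\|f(1-h)f\|<\delta .$$

By (F5)(a), there is a unitary $Z:H\oplus H_\sigma\to H$ with $\|Z(d\oplus\sigma(d))Z^*-d\|<\delta$ for $d\in G\cup\{f\}$. Since $\sigma(f)=0$, the finite-rank projection $p=Zp_0Z^*$ satisfies
$$\|[p,d]\|<\sqrt{3\delta}+2\delta\quad(d\in G),\qquad\|(1-p)f\|<\sqrt\delta+\delta .$$
As $\delta$ was arbitrary, $D$ is quasidiagonal. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** Take $\Omega$ from Lemma 3.1. Let $\rho:A\to B(H)$ be irreducible with kernel $\mathfrak p\in\Omega$, and put $D=\rho(A)$. The space $H$ is separable, and $D$ is nuclear by (F2) and (F4). Let $(b_i)$ and $(J_k)$ be as in Lemma 3.1(i).

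Let $d\in A_+$ satisfy $\|\rho(d)\|=1$. Define $a=\min(2d,1)$ and $c=(d-1/2)_+$ by functional calculus. Then $a$ is a positive contraction in $A$, $ac=c$, and $\rho(c)\ne0$.

The restriction of $\rho$ to $J_k$ is nondegenerate, so there is $u_k\in(J_k)_+$ with $cu_kc\ne0$. Put
$$a_k=cu_kc/\|cu_kc\|\in J_k .$$
Then $aa_k=a_k$, and $a_kAb_i=0$ for $k\ge i$.

Apply Proposition 4.1 to $(a_k)$. By (b), the resulting homomorphism vanishes on every $b_i$, and hence on $\mathfrak p$. By (a), it does not vanish on $a$, and hence not on $d$. It therefore induces a $*$-homomorphism
$$\Psi_d:D\to\prod\nolimits_\omega B(L_k),\qquad\Psi_d(\rho(d))\ne0 .$$

*Case 1: $D\cap K(H)=0$.* The homomorphisms $\Psi_d$ separate $D$, so $\|x\|=\sup_d\|\Psi_d(x)\|$ for $x\in D$. Given a finite $G\subseteq D$ and $\varepsilon>0$, choose finitely many of them that attain the norms of the elements of $G$ to within $\varepsilon/2$.

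By (F4), each of these lifts to a sequence of cpc maps. From each sequence choose a coordinate that is $\varepsilon$-multiplicative on $G$ and gives the norms $\|\Psi_d(x)\|$, $x\in G$, to within $\varepsilon/2$. The direct sum of these coordinates satisfies the hypothesis of (F5)(b). So $\rho$ is quasidiagonal.

*Case 2: $D\cap K(H)\ne0$.* Then $K(H)\subseteq D$. By Lemma 3.1(ii), there is an abelian $e\in A$ with $\|\rho(e)\|=1$, so $\rho(e)$ is a rank-one projection. Take $d=e$. The projection $\Psi_e(\rho(e))$ is nonzero, and it has rank at most one by Proposition 4.1(c). Lemma 5.1 shows that $\rho$ is quasidiagonal. ∎

**Proof of Theorem A.** The implication (1)⇒(2) follows from (F6), and (2)⇒(3)⇒(4) are immediate.

(4)⇒(1). Suppose first that $A$ is separable. It is nuclear by (F2). The ideals in the dense set $\Omega$ have zero intersection, so Theorem B provides a separating family of quasidiagonal irreducible representations. By (F1), $A$ is strong NF.

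In general, fix $\lambda$ with $\mathcal{OL}^r_\infty(A)<\lambda<\lambda_0$ and a finite set $G\subseteq A$. Choose finite-dimensional subspaces $F_k$, each at cb-distance less than $\lambda$ from a rectangular space, such that
$$G\subseteq F_1,\qquad F_k\cup F_k^*\cup F_kF_k\subseteq F_{k+1}.$$
The closure $A_0$ of $\bigcup_kF_k$ is a separable C\*-subalgebra containing $G$. By (F6), $\mathcal{OL}^r_\infty(A_0)\le\lambda$, so $A_0$ is strong NF. Thus $G$ can be approximated arbitrarily well from ranges of complete order embeddings of finite-dimensional C\*-algebras into $A$. This is (1).

(1)⇒(5). The range of a complete order embedding of a finite-dimensional C\*-algebra is an injective operator space. It is therefore the range of a completely contractive projection on $A$. This projection moves each element by at most twice its distance to the range, which gives (5).

(5)⇒(4). The range of a finite-rank completely contractive projection on a C\*-algebra is completely isometric to a rectangular space. This follows from Youngson's theorem; see [JOR, Proposition 2.1] and the discussion before it. Hence (F6) gives $\mathcal{OL}^r_\infty(A)=1$. ∎

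**Proof of Corollary C.** Part 1 combines Theorem A with the upper bound of [JNRX]. Part 2 holds because the test algebra is not strong NF. Part 3 follows from Theorem A and the inequality $\mathcal{OL}_\infty(A)\le d_{cb}(A,A')\,\mathcal{OL}_\infty(A')$, which is immediate from the definition. ∎
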